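\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\def\C{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\Per}[1]{\mathcal{P}_{\mathrm{#1}}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Exponential periods and a point at infinity}
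\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Commelin, Habegger and Huber proved that naive, cohomological and motivic
exponential periods are the same numbers, and that their real and imaginary
parts are, up to sign, volumes of compact sets definable in $\R_{\sin,\exp}$.
We give a short proof of their theorem in its full form.

The proof adds to a variety with a regular function $f$ a single point, at
which $\Re f=+\infty$. Continuous semi-algebraic simplices in the resulting
space compute rapid decay homology and the period pairing, functorially and
without a choice of compactification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An exponential period is the value of an integral
\begin{equation}\label{eq:int}
 \int_G \e^{-f}\omega
\end{equation}
in which the function $f$, the form $\omega$ and the domain $G$ are given by
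algebraic data. One can turn this into a definition by elementary means,
through cohomology, or through motives. Commelin, Habegger and Huber showed
that the outcome is always the same. Our purpose is to give a simpler proof of
their result.

\begin{thm}[{\cite[Theorems 0.1 and 12.4]{CHH}}]\label{thm:main}
Let $k\subset\C$ be a field that is algebraic over $k_0=k\cap\R$. Then the
following sets coincide:
\begin{enumerate}
\item $\Per{nv}$, the naive exponential periods over $k$;
\item $\Per{gnv}$, the generalised naive exponential periods over $k$;
\item $\Per{abs}$, the absolutely convergent exponential periods over $k$;
\item $\Per{log}$, the periods of triples $(X,Y,f)$ with $X$ a smooth
 $k$-variety, $Y$ a simple normal crossings divisor and $f\in\Oh(X)$;
\item $\Per{coh}$, the periods of triples $(X,Y,f)$ with $X$ any $k$-variety,
 $Y$ a closed subvariety and $f\in\Oh(X)$;
\item $\Per{SmAff}$, the periods of complexes of smooth affine $k$-varieties
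 with maps to $\A^1$;
\item $\Per{mot}$, the periods of effective exponential motives over $k$.
\end{enumerate}
For $\alpha$ in this set, $|\Re\alpha|$ and $|\Im\alpha|$ are volumes of
compact sets definable in $\R_{\sin,\exp}$ with parameters from $k_0$.
\end{thm}

\subsection{Naive exponential periods}
We recall the first three notions from \cite{CHH}. A \emph{pseudo-orientation}
of a $k_0$-semi-algebraic set $G$ of dimension $d$ is given by an open
$k_0$-semi-algebraic subset $U\subset G$ that is an oriented $d$-dimensional
$C^1$-submanifold, with $\dim(G\ssm U)<d$. Integrals over $G$ are by definition
integrals over $U$.

\begin{defn}
Let $G\subset\C^n$ be a pseudo-oriented $k_0$-semi-algebraic set of dimension
$d$. Let $f$ be a rational function and $\omega$ a rational $d$-form on
$\A^n_k$, both regular on $G$. Consider the condition
\begin{equation}\label{eq:sector}
 |f|\le c\,\Re f+c'\ \text{ on $G$, for some constants $c,c'>0$.}
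\end{equation}
The number \eqref{eq:int} is an exponential period that is called
\begin{itemize}
\item \emph{naive} if $G$ is closed, $f\colon G\to\C$ is proper, $\Re f$ is
 bounded below on $G$ and $\Im f$ is bounded on $G$;
\item \emph{generalised naive} if $G$ is closed, $f\colon G\to\C$ is proper and
 \eqref{eq:sector} holds;
\item \emph{absolutely convergent} if \eqref{eq:sector} holds and the integral
 converges absolutely.
\end{itemize}
\end{defn}

Condition \eqref{eq:sector} appears in \cite{CHH} in an equivalent form: all
limit directions of $f(G)$ at infinity have positive real part. Convergence in
the first two cases is part of what we prove.

\subsection{On o-minimality}
The structure $\R_{\sin,\exp}$ is the ordered field $\R$ with the real
exponential function and ${\sin}|_{[0,1]}$ added. It is o-minimal by \cite{DM}.
This gives the last assertion of Theorem~\ref{thm:main} its interest, although
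the proof below only uses the definition of the structure.

\subsection{Exponential periods and cohomology}
Kontsevich and Zagier \cite[\S4.3]{KZ} suggested studying these numbers. They
arise from the pairing between twisted de Rham cohomology and rapid decay
homology, constructed by Hien and Roucairol \cite{HR} for smooth affine
varieties. Fres\'an and Jossen \cite{FJ} extend it to all triples and to
motives. Section~\ref{sec:review} recalls the definitions. For ordinary periods
the analogue of Theorem~\ref{thm:main} is in \cite[Chapters 11 and 12]{HMS}.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original
one. It works on oriented real blow-ups of compactifications. It develops
integration on definable manifolds with corners and extends the
$C^1$-triangulation theorem of Czapla and Paw\l ucki to them. It then compares
two partial compactifications by sheaf theory, triangulates compactified
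hypercovers, and blows up further to keep $G$ away from horizontal divisors.
Singular varieties are reached through the basic lemma for exponential motives.
Huber \cite{Hub} later showed how to compute periods on definable manifolds
with continuous definable simplices, again using $C^1$-triangulations.

\subsection{Method of proof}
For $X$ smooth and affine we consider $X^+=X^\an\cup\{\infty\}$, where a
sequence tends to $\infty$ if $\Re f$ tends to $+\infty$ along it. Three
observations replace the steps just listed.
\begin{itemize}
\item The space $X^+$ is a bounded semi-algebraic subset of a Euclidean space.
 One can integrate $\e^{-f}\omega$ over its continuous semi-algebraic
 simplices, and Stokes's formula holds.
\item The pair $(X^+,\infty)$ computes rapid decay homology. Moving $f$ in the
 imaginary direction retracts $X^+$ to a subspace on which $\Im f$ is bounded.
 The graph of a simplex in this subspace is the domain of a naive exponential
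 period.
\item The construction is functorial in $(X,f)$. So it applies term by term to
 complexes, and hence to arbitrary triples.
\end{itemize}
The real blow-up occurs only because the period pairing is defined by means of
it. One local argument, Lemma~\ref{lem:blowup}, links it to $X^+$.

Several ideas are taken from earlier work. Chains on which $\Re f$ tends to
$+\infty$, and the use of semi-algebraic ones to ensure convergence, go back to
Pham \cite{Pha}; see \cite{MH} for a comparison of his homology with that of
the blow-up. Working with merely continuous semi-algebraic simplices follows
\cite{Hub}. From \cite{CHH} come the plan of proving a cycle of inclusions, the
idea of bounding $\Im f$ within a homology class, and the use of coordinate
projections to convert integrals into volumes. Lemma~\ref{lem:model} is a
version of a result in \cite[\S5.4]{CHH}, and we reprove it along the same
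lines, with the argument of Belkale and Brosnan \cite{BB}. The averaging in
Theorem~\ref{thm:volume} is a variant of an argument of Viu-Sos \cite{VS}.

\subsection{Structure of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:stokes} contain general facts on
semi-algebraic simplices, and Section~\ref{sec:plus} treats $X^+$. The
statement on volumes is Theorem~\ref{thm:volume}. The inclusions are organised
as follows; those without a label hold by definition.
\[
\begin{tikzcd}[column sep=large, row sep=large]
 & \Per{nv} \ar[r, hook, "\text{Cor.~\ref{cor:conv}}"]
 & \Per{gnv} \ar[r, hook, "\text{Cor.~\ref{cor:conv}}"]
 & \Per{abs} \ar[d, hook, "\text{Prop.~\ref{prop:abs}}"] \\
 \Per{mot} \ar[ur, hook, "\text{\S\ref{sec:concl}}"]
 & \Per{SmAff} \ar[u, hook, "\text{Cor.~\ref{cor:naive}}"']
 & \Per{coh} \ar[l, hook] \ar[ll, hook, bend left=20]
 & \Per{log} \ar[l, hook]
\end{tikzcd}
\]

\section{Notation and preliminaries}\label{sec:prelim}

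\subsection{Conventions}
We fix $k$ as in Theorem~\ref{thm:main}. Let $\tilde k\subset\R$ be the real
closure of $k_0$, so that $\bar k=\tilde k(i)$. A set is semi-algebraic over
$k_0$ exactly when it is so over $\tilde k$, and \emph{semi-algebraic} always
has this meaning. Varieties are reduced and quasi-projective, and
$X^\an=X(\C)$. A \emph{log pair} is a smooth equidimensional variety with a
possibly empty simple normal crossings divisor. Chains and homology have
rational coefficients, and $\Delta_n\subset\R^n$ is the closed standard
simplex.

\subsection{Classical results}
We use the following. For the first three see \cite[Chapters 2, 5, 9]{BCR} and
\cite{vdD}; they hold over every real closed field, so the objects they provide
are defined over $\tilde k$.
\begin{enumerate}
\item[(C)] \emph{Cells.} A semi-algebraic subset of $\R^n\times\R^m$ is a
 finite disjoint union of cells lying over the cells of a partition of $\R^n$.
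 A semi-algebraic map on $A\subset\R^n$ is $C^1$ on a semi-algebraic subset
 $U\subset A$, open in $\R^n$, with $\dim(A\ssm U)<n$. Dimension does not
 increase under semi-algebraic maps or Zariski closure, and
 $\dim(\bar A\ssm A)<\dim A$ for $A\ne\emptyset$.
\item[(T)] \emph{Triangulation.} A compact semi-algebraic set is
 semi-algebraically homeomorphic to a finite simplicial complex, in such a way
 that finitely many given semi-algebraic subsets become unions of open
 simplices.
\item[(G)] \emph{Growth.} A semi-algebraic function on $[t_0,\infty)$ is
 $O(t^N)$ as $t\to\infty$, for some $N$.
\item[(V)] \emph{Generic triviality} \cite[Corollaire 5.1]{Ver}. A regular
 function $f\colon X^\an\to\C$ is a topological fibre bundle, with possibly
 empty fibre, over the complement of a finite set $\Sigma\subset\C$.
\item[(R)] \emph{Resolution} \cite{Hir}. In characteristic $0$, a smooth
 variety with finitely many regular functions has a smooth projective
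 compactification, with simple normal crossings boundary, on which the
 functions extend to morphisms to $\Pe^1$. We call it a \emph{good
 compactification}.
\end{enumerate}

\subsection{Classes of simplices}
A \emph{class of simplices} on a space $A$ is a set $\Sh$ of singular simplices
that is stable under composition with the affine maps $\Delta_p\to\Delta_n$
defined over $\Q$. Fix $Z\subset A$. An open set $U\subset A$ is \emph{good} if
the complex spanned by the simplices of $\Sh$ in $U$, modulo those in $Z$, maps
quasi-isomorphically to the singular complex of $(U,U\cap Z)$. If $A$ is good,
we say that $\Sh$ \emph{computes} $H_*(A,Z)$. A homotopy
$h\colon U\times[0,1]\to U$ \emph{preserves} $\Sh$ if
$h\circ(\sigma\times\mathrm{id})\circ\lambda\in\Sh$ for all $\sigma\in\Sh$ in
$U$ and all affine maps $\lambda\colon\Delta_p\to\Delta_n\times[0,1]$ over
$\Q$.

The next lemma is the usual argument for smooth simplices, compare
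\cite[\S V.9]{Bre}.

\begin{lemma}\label{lem:good}\leavevmode
\begin{enumerate}
\item If all intersections of one or finitely many members of a family of open
 sets are good, then so is the union of the family.
\item Suppose that $U$ contracts to a $0$-simplex $p\in\Sh$ by a homotopy that
 preserves $\Sh$ and keeps $U\cap Z$ in $Z$. Then $U$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
Barycentric subdivision, its homotopy to the identity and the prism operator
are built from affine maps over $\Q$. The first two give Mayer--Vietoris
sequences for $\Sh$. Thus (1) holds for finite families by induction and the
five lemma, and in general because simplices are compact. In (2) the prism
operator shows that both complexes are homotopy equivalent to the singular
complex of $(\{p\},\{p\}\cap Z)$.
\end{proof}

The following consequence is well known, compare \cite{DK}.

\begin{cor}\label{cor:sa}
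Let $A\subset\R^m$ be bounded and semi-algebraic. The continuous semi-algebraic
simplices compute $H_*(A)$, and hence $H_*(A,a)$ for every
$a\in A\cap\tilde k^m$.
\end{cor}
\begin{proof}
Triangulate $\bar A$ compatibly with $A$ and subdivide barycentrically. Every
open simplex in $A$ now has a vertex in $A$, so the open stars in $A$ of these
vertices cover $A$. A non-empty intersection of such stars is the open star in
$A$ of a simplex all of whose vertices are in $A$. This simplex lies in $A$,
and its star contracts linearly to its barycentre. Apply Lemma~\ref{lem:good}.
\end{proof}

\section{Integration over semi-algebraic simplices}\label{sec:stokes}

\begin{lemma}\label{lem:push}
Let $U\subset\R^n$ be open and $h\colon U\to\R^n$ a bounded semi-algebraic
$C^1$-map. For a bounded continuous function $a\colon U\to\C$ put
\[ h_*a(y)=\sum_{x\in h^{-1}(y)}\sgn(\det Dh(x))\,a(x). \]
There is a finite partition of $\R^n$ into cells on each of which $h_*a$ is a
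finite sum $\sum_j\pm\, a\circ s_j$, with $s_j$ continuous and semi-algebraic.
Moreover
\[ \int_U a\,dh_1\wedge\dots\wedge dh_n=\int_{\R^n}h_*a(y)\,dy, \]
and both integrals converge absolutely.
\end{lemma}
\begin{proof}
We may remove the zeros of $\det Dh$ from $U$. Then $h$ is a local
diffeomorphism and has discrete fibres. So a cell decomposition of
$\{(h(x),x)\mid x\in U\}$ consists of graphs of continuous sections $s_j$ of
$h$ over cells of $\R^n$. The sign of $\det Dh$ is constant along each of them.
The sections over open cells are diffeomorphisms onto disjoint open sets that
fill $U$ up to a null set. Change variables on each of these sets. Convergence
holds because $a$ and $h(U)$ are bounded.
\end{proof}

Let $\sigma\colon\Delta_n\to\R^m$ be continuous and semi-algebraic, and let
$\eta=\sum_I a_I\,du_I$ be a continuous $n$-form near its image. We define
$\int_\sigma\eta$ by integrating $\sigma^*\eta$ over an open set as in (C). By
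Lemma~\ref{lem:push}, applied to $h=u_I\circ\sigma$, the forms $\sigma^*du_I$
are integrable. So the integral converges absolutely, and it is continuous in
$\eta$ for the supremum norm on the image.

The next result is known, see \cite[(2.9)]{HKT} for facewise smooth simplices
and \cite{Hub} in general. We deduce it from two classical ways of counting a
mapping degree.

\begin{prop}\label{prop:stokes}
Let $\sigma\colon\Delta_n\to\R^m$ be continuous and semi-algebraic, and let
$\eta$ be a $C^\infty$-form of degree $n-1$ near its image. Then
$\int_\sigma d\eta=\int_{\partial\sigma}\eta$.
\end{prop}
\begin{proof}
Both sides are linear in $\eta$ and continuous for the $C^1$-norm. By
Weierstrass approximation we may assume $\eta=p\,du_I$ with $p$ a polynomial
over $\Q$. Writing $p=(p+c)-c$, we may also assume $p>0$ on the image. Thus we
have a continuous semi-algebraic map
$h=(h_1,h')\colon\Delta_n\to\R_{>0}\times\R^{n-1}$ and must show that
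\begin{equation}\label{eq:stokes}
 \int_{\Delta_n}dh_1\wedge\dots\wedge dh_n
 =\int_{\partial\Delta_n}h_1\,dh_2\wedge\dots\wedge dh_n .
\end{equation}
For $n=1$ this is the fundamental theorem of calculus. Let $n\ge2$. By (C) and
Sard's theorem, almost every $y=(t,y')\in\R_{>0}\times\R^{n-1}$ has the
following properties. It is not in $h(\partial\Delta_n)$, and $h$ is a local
diffeomorphism at each point of $h^{-1}(y)$. Each $x\in\partial\Delta_n$ with
$h'(x)=y'$ is interior to a facet, on which $h$ is $C^1$ near $x$ and $h'$ has
non-zero Jacobian at $x$. Let $\epsilon(x)$ be the sign of this Jacobian.

For such $y$, the number $h_*1(y)$ is the Brouwer degree of $h$ at $y$. It
equals the degree of $(h-y)/|h-y|\colon\partial\Delta_n\to S^{n-1}$. Counting
the preimages of $(1,0,\dots,0)$ under this map gives
\[ h_*1(t,y')=\sum_{x\in\partial\Delta_n,\ h'(x)=y',\ h_1(x)>t}\epsilon(x). \]
The integral of the right side over $t>0$ is
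$\sum_{h'(x)=y'}\epsilon(x)h_1(x)$. Integrate also over $y'$, and apply
Lemma~\ref{lem:push} to $h$ on $\Delta_n$ and to $h'$ on each facet. The result
is \eqref{eq:stokes}.
\end{proof}

\section{The point at infinity}\label{sec:plus}

In this section and the next, $X$ is a smooth affine $k$-variety and
$f\in\Oh(X)$. We put $T_r=\{x\in X^\an\mid\Re f(x)\ge r\}$. By definition,
\emph{rapid decay homology} is
\[ H_n^\rd(X,f)=\varprojlim_r H_n(X^\an,T_r). \]
The \emph{twisted de Rham complex} $\Omega^*(X)$ consists of the regular forms
on $X$, with differential $d_f\omega=d\omega-df\wedge\omega$.

\subsection{The space and its chains}
\begin{defn}
Let $X^+=X^\an\cup\{\infty\}$, where $X^\an$ is an open subspace and the sets
$T_r^+=T_r\cup\{\infty\}$ form a basis of neighbourhoods of $\infty$. A
continuous map $\sigma\colon\Delta_n\to X^+$ is a \emph{semi-algebraic simplex}
if its restriction $\sigma^{-1}(X^\an)\to X^\an$ has semi-algebraic graph.

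For connected $X$, let $C_*(X)$ be the complex spanned by these simplices,
modulo the constant ones at $\infty$. Let $C^\sharp_*(X)$ be the subcomplex
spanned by the simplices on which $\Im f$ is bounded. In general we take direct
sums over the connected components of $X$.
\end{defn}

Both complexes are functorial for morphisms over $\A^1$. For example, if
$X=\A^1$ and $f=\mathrm{id}$, then $t\mapsto t/(1-t)$ is a $1$-simplex of
$C^\sharp_*(X)$ from $0$ to $\infty$.

To embed $X^+$ in a Euclidean space, choose a closed embedding $X\subset\A^N$
whose first coordinate $z_1$ is $f$. Every regular form on $X$ extends to a
polynomial form on $\A^N$. Let $x_0=\Re z_1,x_1,\dots,x_m$ be the real
coordinates of $\C^N$. The function $\phi(t)=\frac12(1-t/\sqrt{1+t^2})$ is a
decreasing diffeomorphism $\R\to(0,1)$. Hence
\begin{equation}\label{eq:pyramid}
 u_0=\phi(x_0),\qquad u_j=\phi(x_0)\phi(x_j)\quad(1\le j\le m)
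\end{equation}
defines a semi-algebraic diffeomorphism from $\C^N$ to the open pyramid
$P=\{u\mid 0<u_j<u_0<1 \text{ for } j\ge1\}$. On $X^\an$ we have
$\max_j|u_j|=\phi(\Re f)$. So sending $\infty$ to the apex $0$ identifies $X^+$
with a semi-algebraic subset of $P\cup\{0\}$, and its semi-algebraic simplices
with the usual ones.

\subsection{Homology}
\begin{prop}\label{prop:homology}
For large $r$, the inclusions induce isomorphisms
\[ H_n(X^+,\infty)\xrightarrow{\ \sim\ }H_n(X^+,T_r^+)
 \xleftarrow{\ \sim\ }H_n(X^\an,T_r). \]
Thus $H_n(X^+,\infty)=H_n^\rd(X,f)$. Both $C_*(X)$ and $C_*^\sharp(X)$ compute
this group.
\end{prop}
\begin{proof}
By (V), the map $f$ is a trivial bundle over every closed half-plane that
misses $\Sigma$. So for large $r$ we have $T_r\cong\{\Re z\ge r\}\times F$. The
translations $(z,y)\mapsto(z+t,y)$, for $0\le t\le\infty$, contract $T_r^+$ to
$\infty$. This gives the first isomorphism. The second is excision of $\infty$.

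For the last claim we may assume that $X$ is connected. Let $s$ be a positive
integer with $\Sigma\subset\{|\Im z|<s\}$ and put
$X_s^+=\{|\Im f|\le s\}\cup\{\infty\}$. Trivialise $f$ over the two half-planes
$\pm\Im z\ge s$, and move each of them vertically onto its boundary line. This
deformation of $X^\an$ does not change $\Re f$, so it extends continuously to
$X^+$. Hence $X_s^+$ is a deformation retract of $X^+$. Now apply
Corollary~\ref{cor:sa} to $X^+$ and to $X_s^+$, and take the union over $s$.
\end{proof}

\subsection{Integration}
For a semi-algebraic simplex $\sigma$ in $X^+$, we define
$\int_\sigma\e^{-f}\omega$ by integrating over $\sigma^{-1}(X^\an)$.

\begin{prop}\label{prop:integral}
Let $\sigma$ be a semi-algebraic $n$-simplex in $X^+$.
\begin{enumerate}
\item For every continuous semi-algebraic function $b\colon P\to\C$, the
 function $\e^{-f}b$ is bounded on $\sigma(\Delta_n)\ssm\{\infty\}$.
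\item For every $n$-form $\omega$ on $P$ with continuous semi-algebraic
 coefficients, $\int_\sigma\e^{-f}\omega$ converges absolutely. In particular
 this holds for $\omega\in\Omega^n(X)$.
\item For $\omega\in\Omega^{n-1}(X)$ we have
 $\int_\sigma\e^{-f}d_f\omega=\int_{\partial\sigma}\e^{-f}\omega$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The set $\sigma(\Delta_n)\cap\{\Re f\le t\}$ is compact, and it is empty
for $t\ll0$. Let $M(t)$ be the maximum of $|b|$ on it, or $0$ if it is empty.
The function $M$ is non-decreasing and semi-algebraic. By (G), $\e^{-t}M(t)$ is
bounded on $\R$.

(2) Write $\omega=\sum_I b_I\,du_I$ and use (1) and Lemma~\ref{lem:push}.

(3) Extend $\omega$ to $P$ and put $\eta=\e^{-f}\omega$, so that
$d\eta=\e^{-f}d_f\omega$. Let $\chi$ be a smooth function that is $1$ on
$(-\infty,0]$ and $0$ on $[1,\infty)$. The form $\chi(\Re f-r)\eta$ vanishes
for small $u_0$, so it extends by zero to a smooth form near $P\cup\{0\}$.
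Proposition~\ref{prop:stokes} gives
\[ \int_\sigma\chi(\Re f-r)\,d\eta+\int_\sigma\chi'(\Re f-r)\,d\Re f\wedge\eta
 =\int_{\partial\sigma}\chi(\Re f-r)\,\eta . \]
By (2), the forms $d\eta$ and $d\Re f\wedge\eta$ are integrable on $\sigma$,
and $\eta$ is integrable on its faces. Let $r\to\infty$ and use dominated
convergence.
\end{proof}

\section{Naive exponential periods}\label{sec:naive}

\subsection{From sets to chains}
\begin{lemma}\label{lem:chain}
Let $G\subset X^\an$ be a semi-algebraic set of dimension $d$, pseudo-oriented
by $U\subset G$. Suppose that $\Re f\colon G\to\R$ is proper and bounded below.
Then $G^+=G\cup\{\infty\}$ is compact. Every triangulation of $G^+$ compatible
with $U$ and $\{\infty\}$ carries a simplicial chain $\gamma\in C_d(X)$ whose
boundary is supported on $G^+\ssm U$ and which satisfies
\[ \int_G\e^{-f}\omega=\int_\gamma\e^{-f}\omega
 \quad\text{for all }\omega\in\Omega^d(X). \]
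The left side converges absolutely.
\end{lemma}
\begin{proof}
The sets $G\cap\{\Re f\le t\}$ are compact, hence so is $G^+$. After ordering
the vertices, the simplices of the triangulation become semi-algebraic
simplices in $X^+$. Each lies over a single component of $X$, because removing
a vertex does not disconnect a simplex. Let $\gamma$ be the sum of the
$d$-simplices whose interior lies in $U$, with signs given by the orientation
of $U$. Their interiors fill $U$ up to a null set. This gives the formula and,
by Proposition~\ref{prop:integral}, convergence. An open $(d-1)$-simplex in the
oriented manifold $U$ occurs twice in $\partial\gamma$, with opposite signs.
\end{proof}

\begin{cor}\label{cor:conv}
The integrals defining naive and generalised naive exponential periods converge
absolutely, and $\Per{nv}\subset\Per{gnv}\subset\Per{abs}$.
\end{cor}
\begin{proof}
The bounds on $\Re f$ and $\Im f$ in the naive case imply \eqref{eq:sector}. If
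$f$ is proper on $G$ and \eqref{eq:sector} holds, then $\Re f$ is proper and
bounded below on $G$. Apply Lemma~\ref{lem:chain}, with $X$ the complement in
$\A^n$ of the polar hypersurfaces of $f$ and $\omega$.
\end{proof}

\subsection{From chains to sets}
\begin{lemma}\label{lem:graph}
A finite sum of integrals $\int_{\gamma_j}\e^{-f_j}\omega_j$, with $X_j$ smooth
affine, $f_j\in\Oh(X_j)$, $\gamma_j\in C^\sharp_{n_j}(X_j)$ and
$\omega_j\in\Omega^{n_j}(X_j)$, is a naive exponential period.
\end{lemma}
\begin{proof}
Moving coefficients into the forms, we may assume that each $\gamma_j$ is a
single simplex $\sigma_j$, not constant at $\infty$. Embed all $X_j$ as closed
subvarieties of one $\A^N$ with $f_j=z_1$, and extend the $\omega_j$ to
polynomial forms. Let $n=\max n_j$. Let $G\subset\C^N\times\C^n\times\C$, with
coordinates $(z,t,w)$, be the disjoint union of the graphs
\[ G_j=\bigl\{(\sigma_j(t'),t,j)\bigm|
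 t=(t',t'')\in\Delta_{n_j}\times[0,1]^{n-n_j},\ \sigma_j(t')\ne\infty\bigr\}.
\]
It is semi-algebraic of dimension $n$ and pseudo-oriented by $t$. For compact
$E\subset\C$, the set $f_j^{-1}(E)$ is closed in $X_j^+$, so its preimage under
$\sigma_j$ is compact. Hence $z_1$ is proper on $G$, which also implies that
$G$ is closed. On $G$, the function $\Re z_1$ is bounded below because
simplices are compact, and $\Im z_1$ is bounded by assumption. Choose
$L_j\in\Q[w]$ with $L_j(l)=\delta_{jl}$ for all indices $l$. Then the given sum
is
\[ \int_G\e^{-z_1}\sum_jL_j(w)\,\omega_j\wedge dt_{n_j+1}\wedge\dots\wedge dt_n.
 \qedhere \]
\end{proof}

\subsection{Volumes}
\begin{thm}\label{thm:volume}
Let $\alpha$ be a naive exponential period with a domain of dimension $d$. Then
$|\Re\alpha|$ and $|\Im\alpha|$ are volumes of compact subsets of $\R^{d+1}$
definable in $\R_{\sin,\exp}$ with parameters from $k_0$.
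\end{thm}
\begin{proof}
As in Corollary~\ref{cor:conv} we have $\alpha=\int_\gamma\e^{-f}\omega$, and
$|\Im f|\le s$ on $\gamma$ for an integer $s\ge1$. Write
$\omega=\sum_Ib_I\,du_I$ in the coordinates \eqref{eq:pyramid}. For each $I$
and each simplex $\sigma$ of $\gamma$, apply Lemma~\ref{lem:push} to
$h=u_I\circ\sigma$ and $a=(\e^{-f}b_I)\circ\sigma$. The function $a$ is bounded
by Proposition~\ref{prop:integral}(1). It is definable, because
\[ \e^{i\theta}=\Bigl(\sqrt{1-\sin^2(\theta/s)}+i\sin(\theta/s)\Bigr)^s
 \quad\text{for }|\theta|\le s. \]
Adding up the functions $\pm h_*a$, we write each of $|\Re\alpha|$ and
$|\Im\alpha|$ as $v=\int_{[0,1]^d}g$. Here $g$ is real, bounded, definable and
continuous outside a closed null set. In particular $g$ is Riemann integrable.

If $v=0$, take a point. If $v>0$, put
\[ g_N(y)=\frac1{N^d}\sum_{m\in\{0,\dots,N-1\}^d}g\Bigl(\frac{y+m}N\Bigr),
 \qquad y\in[0,1]^d . \]
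Then $\int g_N=v$. Each value of $g_N$ is a Riemann sum for $g$ on the grid of
mesh $1/N$. So for large $N$ we have $g_N>0$ everywhere, and the bounded
definable set $\{(y,t)\mid0\le t\le g_N(y)\}$ has volume $v$. Its closure is
compact and definable. It has the same volume, since $g_N$ is continuous
outside a closed null set.
\end{proof}

\section{Review of the period pairing}\label{sec:review}

\subsection{The smooth affine case}
Let $X$ be smooth affine, $f\in\Oh(X)$, and let $\bar X$ be a good
compactification of $(X,f)$. A component of $D=\bar X\ssm X$ is \emph{vertical}
if $f$ has a pole along it, and \emph{horizontal} otherwise. Near a point of
$\bar X^\an$, choose algebraic local coordinates $z_1,\dots,z_d$ over $\bar k$
such that $z_1,\dots,z_l$ define the vertical components through the point and
$z_{l+1},\dots,z_m$ the horizontal ones. The \emph{oriented real blow-up} along
$D$ is the manifold with corners obtained by passing to polar coordinates
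\[ z_j=r_jw_j,\qquad (r_j,w_j)\in\R_{\ge0}\times S^1\qquad(j\le m). \]
Its interior is $X^\an$. If $l\ge1$, then $f$ is a unit times
$z_1^{-a_1}\cdots z_l^{-a_l}$ with all $a_j\ge1$, so $f/|f|$ extends
continuously to the chart.

Let $Z$ be the set of points above vertical components at which
$\Re(f/|f|)>0$. Put $B=X^\an\cup Z$, and let $B^\circ\subset B$ consist of the
points that do not lie above a horizontal component. Near a point of $Z$, the
function $\Re f$ lies between two positive multiples of
$\mu=r_1^{-a_1}\cdots r_l^{-a_l}$. So $Z\cup T_r$ is a neighbourhood of $Z$ in
$B$, and excision of $Z$ gives a map
\begin{equation}\label{eq:exc}
 H_n(B,Z)\to H_n(B,Z\cup T_r)\cong H_n(X^\an,T_r).
\end{equation}
The definition of the period pairing rests on the following identification.

\begin{prop}[{\cite[Proposition 3.5.2]{FJ}, after \cite{HR}}]\label{prop:fj}
For large $r$, the composite of $H_n(B^\circ,B^\circ\cap Z)\to H_n(B,Z)$ with
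\eqref{eq:exc} is an isomorphism.
\end{prop}

In what follows, \emph{smooth} may be read as $C^\infty$ or, as in \cite{CHH},
as $C^1$. A smooth simplex $\sigma$ in $B$ has \emph{rapid decay} if
\begin{equation}\label{eq:decay}
 \log r_j=o(\mu)\qquad(l<j\le m)
\end{equation}
along $\sigma$, whenever a point of $\sigma^{-1}(X^\an)$ tends to a point of
$\sigma^{-1}(Z)$. For $j\le l$ the estimate is automatic. So \eqref{eq:decay}
says that $\e^{-f}$ tends to $0$ faster than every monomial in $r_1,\dots,r_m$,
which is the condition of \cite[Definition 2.1]{HR}. All smooth simplices in
$B^\circ$ satisfy it.

\begin{lemma}\label{lem:blowup}
Each of the following classes computes $H_*(B,Z)$:
\begin{enumerate}
\item[(a)] the continuous simplices in $B^\circ$;
\item[(b)] the smooth simplices in $B^\circ$;
\item[(c)] the rapid decay simplices;
\item[(d)] the rapid decay simplices $\sigma$ whose restriction
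 $\sigma^{-1}(X^\an)\to X^\an$ is semi-algebraic.
\end{enumerate}
In particular, \eqref{eq:exc} is an isomorphism for large $r$.
\end{lemma}
\begin{proof}
Cover $B$ by charts as above, around points of $Z$ and around points of $X^\an$
(where $l=m=0$). With stereographic coordinates on the circles, the charts are
semi-algebraic on $X^\an$. Take them so small that $Z$ is given by
$r_1\cdots r_l=0$. A \emph{box} is the intersection of $B$ with a product of
intervals that is an open subset of a chart. The boxes of one chart form a
basis of the topology there, and they are stable under intersection. If all
boxes are good, then Lemma~\ref{lem:good}(1) shows first that every open subset
of $B$ within a chart is good, and then that $B$ is good.

In a non-empty box $U$, choose a point $p$ with rational coordinates such that
$r_j(p)=0$ exactly when $j\le l$ and $r_j$ has a zero on $U$. Then
$p\in B^\circ$. The contraction $h(x,t)=(1-t)x+tp$ maps each of $U$, $U\cap Z$
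and $U\cap B^\circ$ to itself, and for $t<1$ it maps $U\cap X^\an$ to itself.
So it preserves the classes (a) and (b), as well as the semi-algebraicity
condition in (d).

Let $\sigma$ be a rapid decay simplex in $U$. For $j\le l$, either $r_j(p)=0$
or $r_j$ is bounded away from $0$ on $\sigma$. Hence there is $c>0$ with
$\mu(h(x,t))\ge c\mu(x)$ for all $x$ on $\sigma$. For $j>l$ we have $r_j(p)>0$
and $r_j(h(x,t))\ge\min(r_j(x),r_j(p))$. So $h$ preserves \eqref{eq:decay}, and
$U$ is good for all four classes by Lemma~\ref{lem:good}(2).

The last claim follows from case (a) and Proposition~\ref{prop:fj}.
\end{proof}

Let $S^\rd_*(X)$ and $S^\sa_*(X)$ be the complexes of the classes (c) and (d),
taken modulo simplices in $Z$. Along a rapid decay simplex the coefficients of
$\e^{-f}\omega$ in a chart are bounded, so the integral converges. Stokes's
formula holds, by \cite[\S2.1]{HR} or by the cut-off in
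Proposition~\ref{prop:integral}(3). Thus
$(\omega,\sigma)\mapsto\int_\sigma\e^{-f}\omega$ is a pairing between the
complexes $\Omega^*(X)$ and $S^\rd_*(X)$. It induces the \emph{period pairing}
of $(X,f)$.

\subsection{The general case}\label{ssec:general}
We follow \cite[Chapter 7]{FJ} and \cite[\S9]{CHH}. Consider a bounded below
homological complex $X_\bullet$ of smooth affine varieties with maps
$f_p\colon X_p\to\A^1$. On each connected component, its differentials are
formal $\Z$-linear combinations of morphisms over $\A^1$. By resolution of
singularities and induction on $p$, there are good compactifications $\bar X_p$
to which these morphisms extend. Local equations of boundary components pull
back to units times monomials. So the morphisms lift to smooth maps of the real
blow-ups that respect $Z$ and \eqref{eq:decay}, and we obtain double complexes
$S^\rd_*(X_\bullet)$ and $S^\sa_*(X_\bullet)$.

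\begin{defn}
The \emph{periods of $X_\bullet$} are the values of the pairings
\[ H^n(\Tot\Omega^*(X_\bullet))\times H_n(\Tot S^\rd_*(X_\bullet))\to\C \]
given by integration. The \emph{periods of a triple} $(X,Y,f)$ are those of the
cone of $Y_\bullet\to X_\bullet$, for any compatible smooth affine hypercovers
of $Y$ and $X$.
\end{defn}

Hence $\Per{log}\subset\Per{coh}\subset\Per{SmAff}$. We need the cone
explicitly only for a log pair $(X,Y)$ with $X$ affine. If $Y^1,\dots,Y^e$ are
the components of $Y$, it may be taken to be the \v Cech complex
\begin{equation}\label{eq:cech}
 \cdots\to Y_1\to Y_0\to X,\qquad
 Y_p=\coprod_{j_0,\dots,j_p}Y^{j_0}\cap\dots\cap Y^{j_p},
\end{equation}
with $X$ in degree $0$.

\begin{rem}
In \cite{CHH} the class (b) is used in place of (c). That double complex is
defined when the morphisms respect the spaces $B^\circ$, and then
Lemma~\ref{lem:blowup} shows that it gives the same pairing. The condition is
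not automatic: the diagonal $\A^1\to\A^2\subset\Pe^1\times\Pe^1$, with $f$ the
first coordinate, sends the point at infinity into a horizontal component. This
is our only reason for using $B$ and \eqref{eq:decay}.
\end{rem}

\subsection{Motives}\label{ssec:motives}
Effective exponential motives are the objects of Nori's diagram category built
from the rapid decay cohomology of all triples \cite[Chapter 4]{FJ}. As in
every diagram category, each object is a subquotient of a finite direct sum of
the generators $H^n(X,Y,f)$, see \cite[Chapter 7]{HMS}. The Betti and de Rham
realisations are exact functors, and the period pairings of the triples define
a natural isomorphism between their complexifications
\cite[Theorem 7.6.1]{FJ}. The \emph{periods of a motive} are the values of the
resulting pairing between its de Rham realisation and the dual of its Betti
realisation. In particular $\Per{coh}\subset\Per{mot}$.

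\section{Cohomological exponential periods are naive}\label{sec:coh}

\begin{prop}\label{prop:compare}
Let $X_\bullet$ be a complex as in Section~\ref{ssec:general}. Its periods are
the numbers obtained by integrating a cocycle of $\Tot\Omega^*(X_\bullet)$ over
a cycle of $\Tot C_*(X_\bullet)$. The same holds with $C_*^\sharp$ in place of
$C_*$.
\end{prop}
\begin{proof}
Let $X$ be a connected component of some $X_p$. As $\Re f$ tends to $+\infty$
at the points of $Z$, sending $Z$ to $\infty$ defines a continuous map
$q\colon B\to X^+$. Consider
\[ S^\rd_*(X)\ \supset\ S^\sa_*(X)\xrightarrow{\ q_*\ }C_*(X)\ \supset\
 C^\sharp_*(X). \]
The two inclusions are quasi-isomorphisms by Lemma~\ref{lem:blowup} and
Proposition~\ref{prop:homology}. By the same results, the middle map induces
$q_*\colon H_n(B,Z)\to H_n(X^+,\infty)$ on homology. Its composite with the
isomorphism $H_n(X^+,\infty)\cong H_n(X^\an,T_r)$ is \eqref{eq:exc}, so it is
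an isomorphism too.

All three maps commute with the morphisms occurring in $X_\bullet$, and they do
not change the integrals of $\e^{-f}\omega$. The double complexes are bounded
below in both directions. So we get quasi-isomorphisms of total complexes that
are compatible with the pairings.
\end{proof}

\begin{cor}\label{cor:naive}
Every finite sum of elements of $\Per{SmAff}$ lies in $\Per{nv}$.
\end{cor}
\begin{proof}
Combine Proposition~\ref{prop:compare} for $C_*^\sharp$ with
Lemma~\ref{lem:graph}.
\end{proof}

\section{Absolutely convergent exponential periods are cohomological}
\label{sec:abs}

\begin{prop}\label{prop:abs}
Every absolutely convergent exponential period is a period of a triple
$(X,Y,f)$, where $(X,Y)$ is a log pair over $k$ and $X$ is affine. In
particular $\Per{abs}\subset\Per{log}$.
\end{prop}

We first move the integral to a log pair, and then complete its domain to a
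cycle.

\subsection{A normal crossings model}
\begin{lemma}\label{lem:model}
Every $\alpha\in\Per{abs}$ can be written as $\int_{G'}\e^{-f}\omega$, where
\begin{itemize}
\item $(X,Y)$ is a log pair over $k$, with $X$ affine of dimension $d$;
\item $f\in\Oh(X)$ and $\omega\in\Omega^d(X)$;
\item $G'\subset X^\an$ is semi-algebraic of dimension $d$ and pseudo-oriented
 by $G'\ssm Y^\an$;
\item $\Re f$ is proper and bounded below on $G'$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\alpha=\int_G\e^{-f}\omega$ with $G\subset\C^n$ of dimension $d$. We may
assume that $G$ is an oriented submanifold. Identify $\C^n$ with $\A^{2n}(\R)$.
Then $f=f_1+if_2$ and $\omega=\omega_1+i\omega_2$, where the $f_\nu$ and
$\omega_\nu$ are rational over $\tilde k$ and regular on $G$.

The Zariski closure of $G$ over $\tilde k$ has dimension $d$. By removing a
subvariety of smaller dimension we get a smooth variety $W$ of pure dimension
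$d$ that misses $\bar G\ssm G$ and the poles of the $f_\nu$ and $\omega_\nu$.
Replace $G$ by $G\cap W(\R)$. The integral is unchanged, and $G$ is now open
and closed in $W(\R)$.

Let $V$ be a good compactification of $(W,f_1,f_2)$ over $\tilde k$, with
boundary $D$. Take the closure of $G$ in the compact space $V(\R)$, and let
$G'$ be its subset where $f_1\ne\infty$. Then $f_1\colon G'\to\R$ is proper and
$G'\ssm D=G$. By \eqref{eq:sector} and continuity, $f_1$ is bounded below on
$G'$ and $f_2$ is finite on $G'$.

We claim that $\omega_\nu$ is regular at every $x\in G'$. Choose algebraic
local coordinates $t_1,\dots,t_d$ over $\R$, centred at $x$, with
$D=\{t_1\cdots t_m=0\}$. In a small cube around $x$, the set $G$ contains one
of the orthants cut out by $D$. The function $|\e^{-f}|$ is bounded away from
$0$ there, so $\omega_\nu$ is absolutely integrable on this orthant. Write
\[ \omega_\nu=h\,t_1^{-a_1}\cdots t_m^{-a_m}\,dt_1\wedge\dots\wedge dt_d \]
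with $h$ regular at $x$ and the $a_j\ge0$ minimal. If $a_j>0$, then $h$ does
not vanish identically on $\{t_j=0\}$. Being analytic, it is non-zero at some
interior point of the corresponding facet of the orthant. The integral diverges
near such a point. So all $a_j$ vanish, which proves the claim.

Let $E\subset V$ be the closed set where one of the $f_\nu$, $\omega_\nu$ is
not regular. Cut it out by homogeneous polynomials $p_j$ over $\tilde k$ of the
same positive degree, and put
\[ X=V\ssm\Bigl\{\sum_jp_j^2=0\Bigr\},\qquad Y=X\cap D. \]
Then $X$ is affine and misses $E$, and $X(\R)=V(\R)\ssm E$ contains $G'$.

This proves the lemma over $\bar k$. The data $X,Y,f,\omega$ descend to a
finite extension $L\subset\bar k$ of $k$. Regard them as data over $k$ through
$\operatorname{Spec}L\to\operatorname{Spec}k$. The complex points then form a
disjoint union indexed by the $k$-embeddings $L\to\C$, and we place $G'$ in the
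part belonging to the inclusion.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:abs}}
\begin{proof}
Take the data of Lemma~\ref{lem:model}. Triangulate $G'\cup\{\infty\}$
compatibly with $\{\infty\}$ and with the components $Y^j$ of $Y$. Let $K^j$ be
the subcomplex $(G'\cap Y^j)\cup\{\infty\}$. Lemma~\ref{lem:chain} gives a
simplicial chain $\gamma\in C_d(X)$ with $\int_\gamma\e^{-f}\omega=\alpha$,
whose boundary is supported on $K=\bigcup_jK^j$.

Write $\Lambda_n$ for simplicial $n$-chains modulo the vertex $\infty$. For
each $n$, the \v Cech complex
\[ \cdots\to\bigoplus_{j_0,j_1}\Lambda_n(K^{j_0}\cap K^{j_1})\to
 \bigoplus_{j_0}\Lambda_n(K^{j_0})\to\Lambda_n(K)\to0 \]
is exact. Indeed, it is a direct sum over the $n$-simplices $\tau\ne\infty$ of
$K$, and the summand for $\tau$ is the augmented chain complex of the full
simplex on the non-empty set $\{j\mid\tau\subset K^j\}$. So we can lift
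$\partial\gamma$ successively, and obtain chains $\gamma_p\in C_{d-1-p}(Y_p)$
such that $(\gamma,\gamma_0,\dots,\gamma_{d-1})$ is a cycle in $\Tot C_*$ of
the complex \eqref{eq:cech}.

Since $\omega$ has top degree, both $d_f\omega$ and $\omega|_{Y_0}$ vanish.
Thus $(\omega,0,\dots,0)$ is a cocycle. Its integral over our cycle is
$\alpha$. By Proposition~\ref{prop:compare}, $\alpha$ is a period of $(X,Y,f)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:conv}, Proposition~\ref{prop:abs}, the definitions and
Corollary~\ref{cor:naive} give
\[ \Per{nv}\subset\Per{gnv}\subset\Per{abs}\subset\Per{log}\subset\Per{coh}
 \subset\Per{SmAff}\subset\Per{nv}. \]
So these six sets are equal, and they are contained in $\Per{mot}$.

For the converse, note that a period of a submotive of $M$ is a period of $M$,
as one sees by extending the Betti functional. A period of a quotient of $M$ is
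a period of $M$, as one sees by lifting the de Rham class. By
Section~\ref{ssec:motives}, every element of $\Per{mot}$ is therefore a finite
sum of elements of $\Per{coh}$. It lies in $\Per{nv}$ by
Corollary~\ref{cor:naive}.

Theorem~\ref{thm:volume} now gives the assertion about volumes for all seven
sets.
\end{proof}

\begin{thebibliography}{HMS}

\bibitem[BB]{BB} P.~Belkale and P.~Brosnan,
\emph{Periods and Igusa local zeta functions},
Int. Math. Res. Not. 2003, no.~49, 2655--2670.

\bibitem[BCR]{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy,
\emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem[Bre]{Bre} G.~E.~Bredon,
\emph{Topology and geometry}, Grad. Texts in Math. 139, Springer, 1993.

\bibitem[CHH]{CHH} J.~Commelin, P.~Habegger and A.~Huber,
\emph{Exponential periods and o-minimality}, arXiv:2007.08280.
We cite the version in twelve sections, which includes the material of
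arXiv:2007.08290.

\bibitem[DK]{DK} H.~Delfs and M.~Knebusch,
\emph{On the homology of algebraic varieties over real closed fields},
J. Reine Angew. Math. 335 (1982), 122--163.

\bibitem[vdD]{vdD} L.~van den Dries,
\emph{Tame topology and o-minimal structures},
London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem[DM]{DM} L.~van den Dries and C.~Miller,
\emph{On the real exponential field with restricted analytic functions},
Israel J. Math. 85 (1994), 19--56.

\bibitem[FJ]{FJ} J.~Fres\'an and P.~Jossen,
\emph{Exponential motives}, book manuscript, 2020.
Numbering as quoted in \cite{CHH}.

\bibitem[HKT]{HKT} M.~Hanamura, K.~Kimura and T.~Terasoma,
\emph{Integrals of logarithmic forms on semi-algebraic sets and a generalized
Cauchy formula, Part I: convergence theorems}, arXiv:1509.06950.

\bibitem[HR]{HR} M.~Hien and C.~Roucairol,
\emph{Integral representations for solutions of exponential Gau\ss--Manin
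systems}, Bull. Soc. Math. France 136 (2008), 505--532.
Numbering as in arXiv:0704.1739.

\bibitem[Hir]{Hir} H.~Hironaka,
\emph{Resolution of singularities of an algebraic variety over a field of
characteristic zero I, II}, Ann. of Math. (2) 79 (1964), 109--203, 205--326.

\bibitem[Hub]{Hub} A.~Huber,
\emph{The period isomorphism in tame geometry}, with an appendix joint with
J.~Commelin, arXiv:2204.01402.

\bibitem[HMS]{HMS} A.~Huber and S.~M\"uller-Stach,
\emph{Periods and Nori motives}, Ergeb. Math. Grenzgeb. (3) 65, Springer, 2017.

\bibitem[KZ]{KZ} M.~Kontsevich and D.~Zagier,
\emph{Periods}, in: Mathematics unlimited---2001 and beyond, Springer, 2001,
771--808.

\bibitem[MH]{MH} S.-J.~Matsubara-Heo,
\emph{On the rapid decay homology of F.~Pham},
RIMS K\^oky\^uroku Bessatsu B75 (2019), 1--17.

\bibitem[Pha]{Pha} F.~Pham,
\emph{La descente des cols par les onglets de Lefschetz, avec vues sur
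Gauss--Manin}, Ast\'erisque 130 (1985), 11--47.

\bibitem[Ver]{Ver} J.-L.~Verdier,
\emph{Stratifications de Whitney et th\'eor\`eme de Bertini--Sard},
Invent. Math. 36 (1976), 295--312.

\bibitem[VS]{VS} J.~Viu-Sos,
\emph{A semi-canonical reduction for periods of Kontsevich--Zagier},
arXiv:1509.01097.

\end{thebibliography}

\end{document}
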